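\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{The Potential Space Estimate for the Peridynamic System\\ from a Single Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
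\maketitle

\begin{abstract}
Scott and Mengesha proved that weak solutions of the linearized peridynamic system with a measurable, elliptic coefficient lie in the Bessel potential space $\cL^p_s$ for some $p>2$. We prove their theorem by testing the equation with a truncated fractional derivative of the solution. The only tools are Plancherel's theorem and the Sobolev inequality. Finite and infinite horizons are treated together, and the admissible range of $p-2$ comes out proportional to the square root of the ellipticity ratio. We also give a short, independent proof of their characterization of $\cL^p_s$ by projected differences.
\end{abstract}

\section{Introduction}

Nonlocal models describe a medium through interactions at a distance, and so remain meaningful for fields that have no derivatives. In solid mechanics the principal example is peridynamics, introduced by Silling \cite{Silling}. In its bond-based version, each point $x$ is joined by a spring to every point $x+z$ closer than a distance $\hh$, the horizon. To first order, a displacement $\bu$ lengthens this spring by the projected difference
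\[
\df_z\bu(x):=\big(\bu(x+z)-\bu(x)\big)\cdot\frac{z}{|z|}.
\]
For a stiffness of fractional type, equilibrium under a load $\bF$ is expressed by the coupled system
\begin{equation}\label{eq:system}
c_\hh\int_{B_\hh(x)}\frac{A(x,y)}{|x-y|^{d+2s}}\,
\frac{(x-y)\otimes(x-y)}{|x-y|^2}\big(\bu(x)-\bu(y)\big)\dd y=\bF(x),\qquad x\in\R^d.
\end{equation}
Throughout, $d\ge2$, $0<s<1$ and $0<\hh\le\infty$ are fixed, and $c_\hh>0$ is a normalization attached to the horizon. The coefficient $A$ is measurable and satisfies
\begin{equation}\label{eq:A}
0<\alpha_1\le A(x,y)=A(y,x)\le\alpha_2<\infty .
\end{equation}

This paper simplifies the proofs of the two results of Scott and Mengesha in \cite{SM}. Both concern the Bessel potential space $\cL^p_s$ and the functions
\[
\Upsilon^s(\bu)(x)=\Big(\int_{\R^d}|\bu(x+z)-\bu(x)|^2\dd\mu(z)\Big)^{1/2},
\qquad
D^s(\bu)(x)=\Big(\int_{\R^d}|\df_z\bu(x)|^2\dd\mu(z)\Big)^{1/2},
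\]
where $\mathrm{d}\mu(z)=|z|^{-d-2s}\dd z$. Their main theorem places weak solutions of \eqref{eq:system} in $\cL^p_s$ for some $p>2$. It is the counterpart for \eqref{eq:system} of the gradient estimate of Meyers \cite{Meyers}. Their second theorem, which they use to reach the first, recognizes the elements of $\cL^p_s$ by the integrability of $D^s$.

Section~\ref{sec:results} states the two theorems and relates our arguments to earlier ones. Section~\ref{sec:meyers} contains the whole proof of the main theorem. Section~\ref{sec:char}, which is independent of it, treats the characterization.

\section{Statement of main results}\label{sec:results}

We use the unitary Fourier transform $\widehat\bff(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}\bff(x)\dd x$. All function spaces are over $\R^d$, and vector fields take values in $\R^d$. For $1<p<\infty$, the space $\cL^p_s$ consists of the fields with $\|\bff\|_{\cL^p_s}:=\|(1-\Delta)^{s/2}\bff\|_{L^p}<\infty$. For $\bff\in L^2$ and $t\ge0$ we write
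\[
[\bff]_t:=\big\||\xi|^t\,\widehat\bff\,\big\|_{L^2}.
\]
A rotation and a dilation show that
\begin{equation}\label{eq:symbol}
\int_{\R^d}|e^{iz\cdot\xi}-1|^2\dd\mu(z)=c_{d,s}|\xi|^{2s},
\end{equation}
so the norm of $W^{s,2}$ is equivalent to $\|\bff\|_{L^2}+[\bff]_s$. The bilinear form of \eqref{eq:system} is
\[
\cE_\hh(\bu,\bv)=\frac{c_\hh}{2}\int_{|z|<\hh}\int_{\R^d}A(x,x+z)\,\df_z\bu(x)\,\df_z\bv(x)\dd x\dd\mu(z),
\]
and it converges absolutely for $\bu,\bv\in W^{s,2}$.

\begin{definition}
A field $\bu\in W^{s,2}$ is a \emph{weak solution} of \eqref{eq:system} with data $\bF\in W^{-s,2}$ if $\cE_\hh(\bu,\bv)=\langle\bF,\bv\rangle$ for every $\bv\in W^{s,2}$.
\end{definition}

Put $2^{*_s}=\frac{2d}{d-2s}$ and $2_{*_s}=\frac{2d}{d+2s}$. The main theorem combines Theorems~2.2 and~3.1 of \cite{SM}, and adds the dependence of $\varepsilon$ on the ellipticity constants.

\begin{theorem}\label{thm:main}
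There is a constant $c=c(d,s)>0$ such that the following holds with $\varepsilon=c\sqrt{\alpha_1/\alpha_2}$. Let $A$ satisfy \eqref{eq:A}, let $\delta_0>0$, and let $\bu\in W^{s,2}$ be a weak solution of \eqref{eq:system} with $\bF\in L^{2_{*_s}+\delta_0}\cap L^{2_{*_s}}$. If
\begin{equation}\label{eq:p}
p\in[2,2^{*_s}),\qquad p-2<\varepsilon,\qquad
\frac{dp}{(2-\frac p2)d+sp}-\frac{2d}{d+2s}<\delta_0,
\end{equation}
then $\bu\in\cL^p_s$ and
\[
\|\bu\|_{\cL^p_s}+\|\bu\|_{L^p}+\|\Upsilon^s(\bu)\|_{L^p}
\le C\Big(\|\bF\|_{L^{2_{*_s}+\delta_0}}+\|\bF\|_{L^{2_{*_s}}}+\|\bu\|_{L^2}\Big).
\]
Besides the fixed parameters $d$, $s$ and $\hh$, the constant $C$ depends only on $\alpha_1$ and $p$.
\end{theorem}

Three methods are in use for results of this kind. Bass and Ren \cite{BR} and Kuusi, Mingione and Sire \cite{KMS} work with reverse H\"older inequalities; the latter authors discovered that solutions also gain differentiability. Schikorra \cite{Schikorra} moves a small power of the Laplacian onto the test function and bounds the resulting commutator by Littlewood--Paley theory. His method was carried over to peridynamic systems in \cite{SMKorn}. It was recently extended by Lee and Song \cite{LS}, who estimate the symbol of the commutator with the Mikhlin theorem and remove an a priori regularity assumption by regularizing the equation. The shortest of the three methods, due to Auscher, Bortz, Egert and Saari \cite{ABES}, rests on the complex interpolation of fractional Sobolev spaces and on \v{S}ne\u{\i}berg's theorem on the stability of invertibility. It is the one adopted in \cite{SM} and, for bounded domains, in the recent work \cite{MS}. In \cite{SM} it is supplemented by a fractional Korn inequality, a reduction to the infinite horizon, and the characterization theorem stated below.

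Our proof takes two ideas from these works. From \cite{ABES} comes the observation that a weight depending on $|z|$ can pass from one factor of the form to the other without disturbing $A$. From \cite{Schikorra} comes the use of a fractional derivative in the test function. What we add is to use one truncated power, $m(r)=\min\{r,N\}^\tau$, for both purposes: $m(|\xi|)$ is the multiplier and $m(1/|z|)$ is the weight. The test function is then admissible from the start. Completing a square removes the coefficient, and Plancherel's theorem shows that the error is of order $\tau^2$. The computation resembles Davies's conjugation by the exponential of a bounded Lipschitz function \cite{Davies}, here a function of $\log|\xi|$. It needs no interpolation spaces, perturbation theorem, Gehring lemma or singular integrals.

The second theorem is the characterization of \cite[Theorem 2.3]{SM}. Let $\mathcal D^p_s$ be the closure of the Schwartz fields in the norm $\|\bff\|_{L^p}+\|D^s(\bff)\|_{L^p}$.

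\begin{theorem}\label{thm:char}
Let $1<p<\infty$. If $\bff\in L^p$ and $D^s(\bff)\in L^p$, then $\bff\in\cL^p_s$ and
\begin{equation}\label{eq:char}
\|\bff\|_{\cL^p_s}\le C(d,s,p)\big(\|\bff\|_{L^p}+\|D^s(\bff)\|_{L^p}\big).
\end{equation}
If $p>2_{*_s}$, the two sides of \eqref{eq:char} are equivalent norms on $\cL^p_s$, and $\mathcal D^p_s=\cL^p_s$.
\end{theorem}

The contribution of \cite{SM} here is \eqref{eq:char}. The reverse inequality follows, there as here, from Stein's theorem \cite[Theorem 1]{Stein61} that
\begin{equation}\label{eq:stein}
\|\bff\|_{L^p}+\|\Upsilon^s(\bff)\|_{L^p}\le C\|\bff\|_{\cL^p_s}\qquad\text{for } 2_{*_s}<p<\infty .
\end{equation}
In place of the matrix Poisson kernel of \cite{SM} we use a plain average over a ball and Calder\'on's reproducing formula. This adapts to projected differences the description of smoothness by ball averages in \cite{AMV,DGYY}. The range $p>2_{*_s}$ is the one announced in the introduction of \cite{SM}. The formal statement in the preprint also admits $p=2_{*_s}$, but the equivalence fails at that exponent; see Remark~\ref{rem:endpoint}.

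\section{Meyers-type estimate for the coupled system}\label{sec:meyers}

Theorem~\ref{thm:main} will follow by Sobolev embedding from a gain of differentiability in $L^2$.

\begin{theorem}\label{thm:diff}
There is a constant $c_0=c_0(d,s)\in(0,s/2]$ with the following property. Let $A$ satisfy \eqref{eq:A}, and let
\[
0\le\tau\le c_0\sqrt{\alpha_1/\alpha_2},\qquad \frac1q=\frac12+\frac{s-\tau}{d}.
\]
Then every weak solution $\bu\in W^{s,2}$ of \eqref{eq:system} with $\bF\in L^q$ satisfies
\begin{equation}\label{eq:diff}
[\bu]_{s+\tau}\le C(d,s,\tau)\Big(\frac{\|\bF\|_{L^q}}{c_\hh\alpha_1}+\hh^{-s-\tau}\|\bu\|_{L^2}\Big),
\end{equation}
where $1/\hh=0$ if $\hh=\infty$.
\end{theorem}

\subsection{Basic inequalities}

We need the classical Sobolev inequality and bounds for two explicit integrals.

\begin{lemma}[{\cite[Chapter V, Theorem 1]{Stein70}}]\label{lem:sobolev}
If $0\le t<d/2$ and $1/r=1/2-t/d$, then $\|\bff\|_{L^r}\le C(d,t)\,[\bff]_t$ for all $\bff\in L^2$.
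\end{lemma}

\begin{lemma}\label{lem:integrals}
Let $\sigma=\frac12\min\{s,1-s\}$. There are constants $\kappa,K>0$, depending only on $d$ and $s$, such that for all $\xi\ne0$, $\ba\in\mathbb C^d$ and $0\le\tau\le\sigma$,
\begin{align}
\int_{|z|<1/|\xi|}|e^{iz\cdot\xi}-1|^2\,\Big|\ba\cdot\frac{z}{|z|}\Big|^2\dd\mu(z)&\ge\kappa\,|\xi|^{2s}|\ba|^2,\label{eq:lower}\\
\int_{\R^d}|e^{iz\cdot\xi}-1|^2\sinh^2\big(\tau\log(|z||\xi|)\big)\dd\mu(z)&\le K\tau^2|\xi|^{2s}.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
By scaling we may take $|\xi|=|\ba|=1$. The first integrand is positive almost everywhere and at most $|z|^2$. Its integral is therefore a positive continuous function of $(\xi,\ba)$ on a compact set, and we let $\kappa$ be its minimum. Since $\sinh$ is odd and is convex on $[0,\infty)$, we have $|\sinh(\tau t)|\le\frac\tau\sigma|\sinh(\sigma t)|\le\frac\tau\sigma e^{\sigma|t|}$ for real $t$. The second integral is thus at most
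\[
\frac{\tau^2}{\sigma^2}\Big(\int_{|z|<1}|z|^{2-2\sigma}\dd\mu(z)+4\int_{|z|>1}|z|^{2\sigma}\dd\mu(z)\Big).
\]
Both integrals converge, because $\sigma<1-s$ and $\sigma<s$.
\end{proof}

Inequality \eqref{eq:lower} is the familiar ellipticity of the peridynamic symbol; compare \cite{DZ}.

\subsection{Higher differentiability for any horizon}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Take $c_0=\min\{\sigma,\sqrt{\kappa/(2K)}\}$, so that $\tau\le\sigma$ and $\alpha_2K\tau^2\le\alpha_1\kappa/2$.

\medskip\noindent\textbf{Step I}: \emph{The test function.}
Fix $N\ge1$, let $m(r)=\min\{r,N\}^\tau$ for $r>0$, and define
\[
\widehat\bw(\xi)=m(|\xi|)\,\widehat\bu(\xi),\qquad \widehat\bv(\xi)=m(|\xi|)^2\,\widehat\bu(\xi).
\]
The multiplier is bounded, real and even, so $\bw$ and $\bv$ are real fields in $W^{s,2}$. We test the equation with $\bv$. H\"older's inequality, Lemma~\ref{lem:sobolev} and the bound $m(r)\le r^\tau$ give
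\begin{equation}\label{eq:test}
\cE_\hh(\bu,\bv)=\int_{\R^d}\bF\cdot\bv\dd x\le C\|\bF\|_{L^q}[\bv]_{s-\tau}\le C\|\bF\|_{L^q}[\bw]_s .
\end{equation}

\medskip\noindent\textbf{Step II}: \emph{A lower bound for each bond.}
Fix $z\ne0$ and put $X=\df_z\bu$, $Y=\df_z\bv$ and $\lambda=m(1/|z|)$. Since $4XY\ge-(\lambda X-Y/\lambda)^2$ and $0\le A-\alpha_1\le\alpha_2$, we have pointwise
\begin{equation}\label{eq:square}
A\,XY\ge\alpha_1XY-\alpha_2\Big(\frac{\lambda X-Y/\lambda}{2}\Big)^2 .
\end{equation}
The Fourier transforms of $X$ and $Y$ are $G/m(|\xi|)$ and $m(|\xi|)\,G$, where
\[
G(\xi,z)=(e^{iz\cdot\xi}-1)\,\widehat\bw(\xi)\cdot\frac{z}{|z|}.
\]
Hence $(\lambda X-Y/\lambda)/2$ has Fourier transform $G\sinh\theta$, with $\theta=\log m(1/|z|)-\log m(|\xi|)$. Now $\log m(r)=\tau\min\{\log r,\log N\}$ is a $\tau$-Lipschitz function of $\log r$, so $|\theta|\le\tau\,|\log(|z||\xi|)|$ for every $N$. Integrating \eqref{eq:square} in $x$ and applying Plancherel's theorem, we obtain
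\begin{equation}\label{eq:bond}
\int_{\R^d}A(x,x+z)\,\df_z\bu\,\df_z\bv\dd x
\ge\alpha_1\int_{\R^d}|G|^2\dd\xi-\alpha_2\int_{\R^d}|G|^2\sinh^2\big(\tau\log(|z||\xi|)\big)\dd\xi .
\end{equation}

\medskip\noindent\textbf{Step III}: \emph{Integration over the bonds.}
Integrate \eqref{eq:bond} with respect to $\mu$ over $|z|<\hh$, and use Tonelli's theorem in each term on the right. In the first term we keep only the frequencies $|\xi|>1/\hh$. For these the ball $|z|<1/|\xi|$ lies within the horizon, and \eqref{eq:lower} applies with $\ba=\widehat\bw(\xi)$. In the second term we use $|G|\le|e^{iz\cdot\xi}-1|\,|\widehat\bw|$ and \eqref{eq:upper}. This gives
\begin{align*}
\frac{2}{c_\hh}\,\cE_\hh(\bu,\bv)
&\ge\alpha_1\kappa\int_{|\xi|>1/\hh}|\xi|^{2s}|\widehat\bw|^2\dd\xi-\alpha_2K\tau^2[\bw]_s^2\\
&\ge\frac{\alpha_1\kappa}{2}\,[\bw]_s^2-\alpha_1\kappa\,\hh^{-2s-2\tau}\|\bu\|_{L^2}^2 ,
\end{align*}
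by the choice of $c_0$ and because $|\xi|^s|\widehat\bw|\le\hh^{-s-\tau}|\widehat\bu|$ for $|\xi|\le1/\hh$. Together with \eqref{eq:test},
\[
[\bw]_s^2\le\frac{C\|\bF\|_{L^q}}{c_\hh\alpha_1}\,[\bw]_s+2\,\hh^{-2s-2\tau}\|\bu\|_{L^2}^2 .
\]
As $[\bw]_s$ is finite, it is bounded by the right-hand side of \eqref{eq:diff}, which does not depend on $N$. By monotone convergence, $[\bw]_s\to[\bu]_{s+\tau}$ as $N\to\infty$.
\end{proof}

\subsection{Higher integrability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=4c_0/d$. Given $p$ as in \eqref{eq:p}, set $\tau=\frac d2-\frac dp$. Then $0\le\tau\le\frac d4(p-2)<c_0\sqrt{\alpha_1/\alpha_2}$. Let $q$ be as in Theorem~\ref{thm:diff}, and let $r=dp/\big((2-\frac p2)d+sp\big)$. We have
\[
\frac1{2_{*_s}}=\frac12+\frac sd,\qquad \frac1q=\frac12+\frac{s-\tau}{d},\qquad \frac1r=\frac12+\frac{s-2\tau}{d}>0 .
\]
By \eqref{eq:p}, therefore, $2_{*_s}\le q\le r<2_{*_s}+\delta_0$. H\"older's inequality gives $\|\bF\|_{L^q}\le\|\bF\|_{L^{2_{*_s}+\delta_0}}+\|\bF\|_{L^{2_{*_s}}}$, and so Theorem~\ref{thm:diff} bounds $[\bu]_{s+\tau}$ by the right-hand side of the desired estimate.

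It remains to apply Lemma~\ref{lem:sobolev} with $t=\tau$. First,
\[
\|\bu\|_{\cL^p_s}+\|\bu\|_{L^p}\le C\big([(1-\Delta)^{s/2}\bu]_\tau+[\bu]_\tau\big)\le C\big(\|\bu\|_{L^2}+[\bu]_{s+\tau}\big).
\]
Second, by Minkowski's inequality in $L^{p/2}$ and \eqref{eq:symbol},
\[
\|\Upsilon^s(\bu)\|_{L^p}^2\le\int_{\R^d}\|\bu(\cdot+z)-\bu\|_{L^p}^2\dd\mu(z)
\le C\int_{\R^d}[\bu(\cdot+z)-\bu]_\tau^2\dd\mu(z)=C\,c_{d,s}\,[\bu]_{s+\tau}^2 .\qedhere
\]
\end{proof}

\begin{remark}
The symmetry of $A$ was not used. Of the data, only the norm in $L^q$ with $q=dp/(d+sp)$ was used.
\end{remark}

\section{Characterization of potential spaces}\label{sec:char}

We now prove Theorem~\ref{thm:char}. The idea is that $D^s(\bff)$ controls a family of averages whose matrix symbol can be inverted on an annulus.

\subsection{Averages of projected differences}

For $t>0$ and $\bff\in L^p$ define
\[
M_t\bff(x)=\int_{|z|<1}\frac{z\otimes z}{|z|^2}\big(\bff(x)-\bff(x+tz)\big)\dd z
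=-t^{-d}\int_{|z|<t}\df_z\bff(x)\,\frac{z}{|z|}\dd z .
\]
This operator is bounded on $L^p$, and the substitution $z\mapsto-z$ shows that $\int M_t\bff\cdot\bg=\int\bff\cdot M_t\bg$ for $\bg\in L^{p'}$. Its symbol is $M(t\xi)$, where
\[
M(\xi)=\int_{|z|<1}\big(1-\cos(z\cdot\xi)\big)\frac{z\otimes z}{|z|^2}\dd z .
\]
The matrix $M(\xi)$ is real and symmetric, and is a smooth, even function of $\xi$. It is positive definite for $\xi\ne0$, since $(1-\cos(z\cdot\xi))(\ba\cdot z)^2>0$ for almost every $z$ when $\ba\in\R^d\setminus\{0\}$. The Cauchy--Schwarz inequality and Tonelli's theorem give
\begin{equation}\label{eq:pointwise}
\int_0^\infty|t^{-s}M_t\bff(x)|^2\,\frac{\mathrm{d}t}{t}
\le|B_1|\int_{\R^d}|\df_z\bff(x)|^2\int_{|z|}^\infty\frac{\mathrm{d}t}{t^{d+2s+1}}\dd z
=\frac{|B_1|}{d+2s}\,D^s(\bff)(x)^2 .
\end{equation}

\subsection{A reproducing formula and duality}

We quote the standard Littlewood--Paley inequality for scalar functions.

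\begin{lemma}[{\cite[Chapter I, \S6.3]{Stein93}}]\label{lem:LP}
Let $\psi$ be a Schwartz function with $\int\psi=0$, and put $\psi_t=t^{-d}\psi(\cdot/t)$. For $1<r<\infty$ and $g\in L^r$,
\[
\Big\|\Big(\int_0^\infty|\psi_t*g|^2\,\frac{\mathrm{d}t}{t}\Big)^{1/2}\Big\|_{L^r}\le C(\psi,r)\,\|g\|_{L^r}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $\cS_0$ be the space of real fields $\bg$ with $\widehat\bg\in C_c^\infty(\R^d\setminus\{0\})$; it is dense in $L^{p'}$. Choose a real $\chi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\chi(t)\dd t/t=1$, and let $Q_t$ be the operator with symbol $\Psi(t\xi)$, where
\[
\Psi(\xi)=\chi(|\xi|)\,|\xi|^s\,M(\xi)^{-1}.
\]
The entries of $\Psi$ belong to $C_c^\infty(\R^d\setminus\{0\})$, so Lemma~\ref{lem:LP} applies to $Q_t$ entry by entry. Since $t^{-s}M(t\xi)\Psi(t\xi)=\chi(t|\xi|)\,|\xi|^s\,\mathbb I_d$, every $\bg\in\cS_0$ satisfies
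\[
(-\Delta)^{s/2}\bg=\int_0^\infty t^{-s}M_tQ_t\bg\,\frac{\mathrm{d}t}{t},
\]
and the integrand vanishes for $t$ outside a compact subset of $(0,\infty)$. We pair this identity with $\bff$ and move $M_t$ onto $\bff$. The Cauchy--Schwarz inequality in $t$, H\"older's inequality in $x$, \eqref{eq:pointwise} and Lemma~\ref{lem:LP} yield
\begin{equation}\label{eq:dual}
\Big|\int_{\R^d}\bff\cdot(-\Delta)^{s/2}\bg\dd x\Big|
=\Big|\int_{\R^d}\int_0^\infty t^{-s}M_t\bff\cdot Q_t\bg\,\frac{\mathrm{d}t}{t}\dd x\Big|
\le C\|D^s(\bff)\|_{L^p}\|\bg\|_{L^{p'}} .
\end{equation}

Next, by scaling there is $b>0$ such that $\lambda^{s/2}=b\int_0^\infty(1-e^{-t\lambda})\,t^{-1-s/2}\dd t$ for all $\lambda\ge0$. Consequently
\[
(1-\Delta)^{s/2}\bg-(-\Delta)^{s/2}\bg=b\int_0^\infty(1-e^{-t})\,t^{-1-s/2}\,e^{t\Delta}\bg\dd t ,
\]
and the right-hand side has $L^{p'}$ norm at most $\|\bg\|_{L^{p'}}$. By \eqref{eq:dual} and duality, there is a field $\mathbf{k}\in L^p$, with norm bounded by the right-hand side of \eqref{eq:char}, such that
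\[
\int_{\R^d}\bff\cdot(1-\Delta)^{s/2}\bg\dd x=\int_{\R^d}\mathbf{k}\cdot\bg\dd x\qquad\text{for all }\bg\in\cS_0 .
\]
Replacing $\bg$ by $(1-\Delta)^{-s/2}\bg$ shows that the $L^p$ field $\bff-(1-\Delta)^{-s/2}\mathbf{k}$ annihilates $\cS_0$, and hence is zero. This proves \eqref{eq:char}.

For $p>2_{*_s}$ the reverse inequality follows from $D^s(\bff)\le\Upsilon^s(\bff)$ and \eqref{eq:stein}. As the Schwartz fields are dense in $\cL^p_s$, we conclude that $\mathcal D^p_s=\cL^p_s$.
\end{proof}

\begin{remark}\label{rem:endpoint}
Let $\bff=(\phi,0,\dots,0)$ with $0\ne\phi\in C_c^\infty(B_1)$. If $|x|\ge4$, $x_1\ge|x|/2$ and $y\in B_1$, then $x_1-y_1\ge|x|/4$ and $|x-y|\le2|x|$. Hence $D^s(\bff)(x)\ge c\,|x|^{-(d+2s)/2}$ for all such $x$, with $c>0$. Thus $D^s(\bff)\notin L^p$ for $p\le2_{*_s}$, although $\bff\in\cL^p_s$. The restriction $p>2_{*_s}$ in the last sentence of Theorem~\ref{thm:char} is therefore necessary.
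\end{remark}

\section{Conclusion}

The potential space estimate of \cite{SM} follows from a weighted energy inequality in $L^2$ and the Sobolev embedding. The coefficient enters only through the pointwise inequality \eqref{eq:square}, and the coupling only through the positivity of the integral in \eqref{eq:lower}. A finite horizon costs one low-frequency term. Because the error is quadratic in $\tau$, the proof yields a gain of order $\sqrt{\alpha_1/\alpha_2}$. We do not know whether this order is optimal for the system \eqref{eq:system}.

\end{document}
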